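\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\spn}{span}

\title[Pseudo-relativistic logarithmic ground states]
{Ground states for the pseudo-relativistic logarithmic Schr\"odinger equation:
a short proof by the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Guan and Wei on
\[
\left(\sqrt{-c^2\Delta+m^2c^4}-mc^2\right)u+\mu u=u\log|u|\quad\text{in }\R^N.
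\]
They assert that ground states exist, are radial and decay exponentially,
converge to the Gausson in $H^1$ as $c\to\infty$, and are unique and
nondegenerate for large $c$. The uniform estimates come from one pointwise
inequality for the Green function, and the limit is identified by an elementary
differential identity. The proof needs no extension problem, no power-law
approximation and no earlier result on the limiting equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge2$ and $m,\mu,c>0$. This paper concerns the equation
\begin{equation}\label{P}\tag{$P$}
P_c(D)u+\mu u=u\log|u|\quad\text{in }\R^N,
\end{equation}
where $P_c(D)$ has the Fourier symbol $P_c(\xi)=\sqrt{c^2|\xi|^2+m^2c^4}-mc^2$.
Its solutions are the profiles of the standing waves $\psi=e^{i\mu t}u$ of
$i\partial_t\psi=P_c(D)\psi-\psi\log|\psi|$. On the set
\[
\X=\left\{u\in H^{1/2}(\R^N):u^2\log|u|\in L^1(\R^N)\right\}
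\]
one has the energy and the action
\[
\mathcal H_c(u)=\frac12\int P_c(\xi)|\widehat u|^2\,d\xi
+\frac14|u|_2^2-\frac12\int u^2\log|u|\,dx,\qquad
E_c(u)=\mathcal H_c(u)+\frac\mu2|u|_2^2.
\]
An {\sl action ground state} is a nontrivial solution of least action, and that
action is denoted by $m_c$. An {\sl energy ground state} of mass $\rho>0$ attains
$e_c(\rho)=\inf\{\mathcal H_c(u):u\in\X,\ |u|_2^2=\rho\}$.
As $c\to\infty$, \eqref{P} formally becomes
\begin{equation}\label{Pinf}\tag{$P_\infty$}
-\frac1{2m}\Delta u+\mu u=u\log|u|\quad\text{in }\R^N,
\end{equation}
which is solved by the Gausson $\g(x)=e^{\mu+N/2}e^{-m|x|^2/2}$.

Nonrelativistic limits of ground states were studied by Lenzmann \cite{Len} for
the Hartree nonlinearity, and by Choi and Seok \cite{CS} for powers; see also
\cite{CHS,CZ}. For \eqref{Pinf}, uniqueness of the positive decaying solution
was proved by d'Avenia, Montefusco and Squassina \cite{dAMS} for $N\ge3$, using
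the theorem of Serrin and Tang \cite{ST}, and by Troy \cite{Troy} for $N\le9$.
A shooting proof for all $N\ge2$ is in \cite{LSZ}. For the fractional Laplacian
with logarithmic nonlinearity, existence of ground states is due to Ardila
\cite{Ard}, and uniqueness and nondegeneracy to An, Peng and Zhong \cite{APZ}.
Travelling waves of the pseudo-relativistic logarithmic equation are studied in
\cite{dAHPY}.

The ground states of \eqref{P} were described by Guan and Wei \cite{GW}. Our
purpose is to give a simpler proof of their results, which we now state.

\begin{theorem}[\textbf{Existence}]\label{T1}
For every $c>0$ there is a positive action ground state of \eqref{P}.
\end{theorem}

\begin{theorem}[\textbf{Qualitative properties}]\label{T2}
Let $c>0$, and let $u$ be a nontrivial solution of \eqref{P} with $E_c(u)<2m_c$,
for instance an action ground state. Then $u\in C^{1,\alpha}(\R^N)$ for all
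$\alpha\in(0,1)$, $u$ is a classical solution, and $u$ decays exponentially.
A translate of $u$ or of $-u$ is positive, radial and strictly decreasing.
\end{theorem}

The next three theorems concern large $c$.

\begin{theorem}[\textbf{Nonrelativistic limit}]\label{T3}
For each $c$ let $u_c$ be a positive action ground state, translated so that it
is radial. Then, as $c\to\infty$,
\[
u_c\to\g\ \text{ in }H^1(\R^N),\qquad
m_c\to m_\infty:=\frac14|\g|_2^2=\frac14e^{2\mu+N}\Big(\frac\pi m\Big)^{N/2}.
\]
\end{theorem}

\begin{theorem}[\textbf{Uniqueness below $2m_c$}]\label{T4}
There is $c_*>0$ such that for $c\ge c_*$ equation \eqref{P} has, up to
translation and sign, exactly one nontrivial solution with $E_c(u)<2m_c$.
\end{theorem}

To a positive solution $u$ of $(P_c(D)+\lambda)u=u\log u$ we attach the space
$\Sigma_u=\{\varphi\in H^{1/2}(\R^N):\varphi^2\log u\in L^1(\R^N)\}$ and the form
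\[
\ell_u(\varphi,\psi)=\int P_c(\xi)\widehat\varphi\,\overline{\widehat\psi}\,d\xi
+\int(\lambda-1-\log u)\varphi\psi\,dx,\qquad\varphi,\psi\in\Sigma_u.
\]
The kernel of $\ell_u$ on a subspace $V$ is the set of $\varphi\in V$ with
$\ell_u(\varphi,\psi)=0$ for all $\psi\in V$.

\begin{theorem}[\textbf{Nondegeneracy}]\label{T5}
There is $c^*>0$ such that, if $c\ge c^*$ and $u$ is a positive action ground
state, then the kernel of $\ell_u$ on $\Sigma_u$ is
$\spn\{\partial_1u,\dots,\partial_Nu\}$.
\end{theorem}

All of this carries over to prescribed mass.

\begin{theorem}[\textbf{Energy ground states}]\label{T6}
Let $\rho>0$, $\alpha_{c,\rho}=(\rho/4m_c)^{1/2}$ and
$\lambda_{c,\rho}=\mu+\log\alpha_{c,\rho}$.
\begin{enumerate}[\rm(i)]
\item For every $c>0$, the energy ground states of mass $\rho$ are exactly the
functions $\alpha_{c,\rho}u$, with $u$ an action ground state. They solve
$(P_c(D)+\lambda_{c,\rho})w=w\log|w|$ and have the properties in
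Theorem \ref{T2}. Moreover, $e_c(\rho)=\frac\rho4-\frac\rho2\lambda_{c,\rho}$.
\item As $c\to\infty$, the positive radial ones converge in $H^1(\R^N)$ to
$\rho^{1/2}(m/\pi)^{N/4}e^{-m|x|^2/2}$, and
\[
\lambda_{c,\rho}\to\frac12\log\rho+\frac N4\log\frac m\pi-\frac N2,\qquad
e_c(\rho)\to\frac\rho4\Big(N+1-\log\rho-\frac N2\log\frac m\pi\Big).
\]
\item For $c\ge c_*$ they are unique up to translation and sign.
\item If $c\ge c^*$ and $w$ is a positive energy ground state, then the kernel of
$\ell_w$ on $\{\varphi\in\Sigma_w:\int w\varphi\,dx=0\}$ is
$\spn\{\partial_1w,\dots,\partial_Nw\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain the eight theorems of \cite{GW}. The restrictions made
there, $c\ge1$ for existence and $c>\sqrt{\mu/2m}$ for decay, are not needed.
The construction in \cite{GW} also exhibits a ground state as a limit of
power-law ground states; we do not address that by-product.
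\end{remark}

Guan and Wei work with the half-space extension of Coti Zelati and Nolasco
\cite{CZN}. They obtain a ground state from those of \cite{CS} by letting the
exponent tend to $2$, following Wang and Zhang \cite{WZ}. Boundedness and decay
take two Moser iterations and two barrier arguments, first for fixed $c$ and then
uniformly. The limit is reached through a logarithmic Sobolev inequality, an
$H^1$ bound, weak convergence and a logarithmic Brezis--Lieb lemma. Uniqueness
and nondegeneracy of the Gausson are quoted from \cite{dAMS,Troy}.

We replace these steps by three observations. First, the negative part of
$u^2\log u$ prevents a radially decreasing minimizing sequence from losing mass,
so direct minimization gives a ground state. Second, every solution satisfies
\begin{equation}\label{key}
|u|\le G_c*\big(|u|\log^+|u|\big),
\end{equation}
where $G_c$ is the Green function of $P_c(D)+\mu$. This gives boundedness and
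exponential decay uniformly in $c$. Strong $H^1$ convergence is then dominated
convergence in the formula $u=G_c*(u\log u)$. Third, if $v>0$ solves
\eqref{Pinf}, then $\partial_jv+mx_jv$ and $v$ solve the same linear
Schr\"odinger equation. For radial $v$ this identifies the Gausson in a few
lines and in every dimension (Lemma \ref{gausson}). Only textbook results are
quoted in the proofs.

Several of the ideas are borrowed. From \cite{GW} we keep the sign argument
below $2m_c$, the use of uniform decay, the study of normalized differences and
difference quotients, and the transfer to prescribed mass. Their two compactness
arguments become the single Lemma \ref{linear}. The fixed-mass formulation is
known from \cite{Caz,dAMS}, and inequality \eqref{LS} has a fractional
counterpart in \cite{APZ}. Inequality \eqref{key} is of Kato type, and kernel
bounds were used to prove decay of relativistic eigenfunctions by Carmona,
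Masters and Simon \cite{CMS}. Resolvents appear in the nonrelativistic limit in
\cite{Len,CZ}. Symmetry is proved by the direct method of moving planes of Chen,
Li and Li \cite{CLL}, adapted to pseudo-relativistic operators in \cite{DQW}.
The identity in Lemma \ref{gausson} is a radial relative of the Bochner-type
computation of Bakry and \'Emery \cite{BE}.

Section 2 collects the linear facts. Theorems \ref{T1} and \ref{T2} are proved
in Section 3, Theorems \ref{T3}--\ref{T5} in Section 4, and Theorem \ref{T6} in
Section 5.

\subsection*{Notation}
\begin{itemize}
\item Functions are real-valued, and integrals without a domain are over $\R^N$.
The $L^q$ norm is $|\cdot|_q$ and the $L^2$ inner product is
$\langle\cdot,\cdot\rangle$.
\item $B_R=\{|x|<R\}$, $s^\pm=\max\{\pm s,0\}$, $\log^\pm s=(\log s)^\pm$, and
$f(s)=s\log|s|$ with $f(0)=0$.
\item $C^{k,\alpha}(\R^N)$ is the global H\"older space; its elements are bounded.
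\item We fix an arbitrary $c_0>0$ and assume $c\ge c_0$. The positive constants
$C,\kappa,\beta$ may depend on $N,m,\mu,c_0$, but not on $c$. A constant $C_M$
may also depend on $M$.
\end{itemize}

\section{Preliminaries}

\subsection{Variational setting}
Put $A_c=P_c(D)+\mu$ and $A_\infty=-\frac1{2m}\Delta+\mu$. The symbol
\[
A_c(\xi)=\frac{|\xi|^2}{m+\sqrt{m^2+|\xi|^2/c^2}}+\mu
\]
increases to $A_\infty(\xi)$ as $c\uparrow\infty$, and
\begin{equation}\label{symbol}
\kappa(1+|\xi|^2)^{1/2}\le A_{c_0}(\xi)\le A_c(\xi)\le c|\xi|+\mu.
\end{equation}
Thus $Q_c(u,v)=\int A_c(\xi)\widehat u\,\overline{\widehat v}\,d\xi$ is an
equivalent inner product on $H^{1/2}$. We write $Q_c(u)=Q_c(u,u)$.

\begin{definition}
For $z\in H^{1/2}$ and $F\in L^2_{\rm loc}$, the equation $A_cz=F$ means that
$Q_c(z,\varphi)=\int F\varphi$ for all $\varphi\in C_c^\infty$. A solution of
\eqref{P} is a function $u\in\X$ with $A_cu=f(u)$.
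\end{definition}

Here $f(u)\in L^2_{\rm loc}$ by the Sobolev embedding
$H^{1/2}\subset L^{2N/(N-1)}$.

\begin{lemma}\label{test}
If $A_cz=F$, $\varphi\in H^{1/2}$ and $(F\varphi)^+\in L^1$, then
$F\varphi\in L^1$ and $Q_c(z,\varphi)=\int F\varphi$.
\end{lemma}

\begin{proof}
For compactly supported $\varphi$, mollify. In general take smooth cutoffs
$\chi_R=\chi(\cdot/R)\uparrow1$. Then $\chi_R\varphi\to\varphi$ in $H^{1/2}$, and
monotone convergence applies to $\chi_R(F\varphi)^\pm$.
\end{proof}

For $u\in\X$ let $K_c(u)=Q_c(u)-\int u^2\log|u|$, so that
$E_c(u)=\frac12K_c(u)+\frac14|u|_2^2$. By Lemma \ref{test}, every solution
satisfies
\begin{equation}\label{nehari}
K_c(u)=0,\qquad E_c(u)=\tfrac14|u|_2^2.
\end{equation}

\subsection{Integral kernels}
Let $\Gamma_s(x)=(4\pi s)^{-N/2}e^{-|x|^2/4s}$ be the heat kernel. We use the
classical formulas, valid for $\tau\ge0$ and $t>0$,
\begin{equation}\label{sub}
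\sqrt\tau=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-s\tau})\frac{ds}{s^{3/2}},\qquad
e^{-t\sqrt\tau}=\frac t{2\sqrt\pi}\int_0^\infty e^{-s\tau-t^2/4s}\frac{ds}{s^{3/2}}.
\end{equation}
The first, with $\tau=|\xi|^2+m^2c^2$ and with $\tau=m^2c^2$, gives
\[
P_c(\xi)=\int\big(1-\cos(\xi\cdot y)\big)J_c(y)\,dy,\qquad
J_c=\frac c{2\sqrt\pi}\int_0^\infty\Gamma_s\,e^{-m^2c^2s}\frac{ds}{s^{3/2}}.
\]
The kernel $J_c$ is positive, radial and strictly decreasing. It satisfies
$J_c(y)\le Cc|y|^{-N-1}$ and $\int J_c=\infty$. Consequently,
\begin{align}
Q_c(u,v)&=\frac12\iint(u(x)-u(y))(v(x)-v(y))J_c(x-y)\,dx\,dy
+\mu\langle u,v\rangle,\label{form}\\
P_c(D)u(x)&=\mathrm{p.v.}\int(u(x)-u(y))J_c(x-y)\,dy
\qquad\text{for }u\in C^{1,\alpha}(\R^N).\label{pointwise}
\end{align}
The right side of \eqref{pointwise} is continuous in $x$, because
$2u(x)-u(x+y)-u(x-y)=O(\min\{1,|y|^{1+\alpha}\})$.
Let $u^*$ be the symmetric decreasing rearrangement of $|u|$. From \eqref{form},
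\begin{equation}\label{order}
Q_c(u^+)\le Q_c(u,u^+),\qquad Q_c(u^*)\le Q_c(u).
\end{equation}
The first inequality holds since $(a^+-b^+)^2\le(a-b)(a^+-b^+)$. For the second,
note that
$\frac12\iint(u(x)-u(y))^2\Gamma_s(x-y)=|u|_2^2-\langle u,\Gamma_s*u\rangle$, and
use Riesz's inequality
$\langle u,\Gamma_s*u\rangle\le\langle u^*,\Gamma_s*u^*\rangle$
\cite[Theorem 3.7]{LL}.

\begin{lemma}\label{green}
The operator $A_c^{-1}$ is convolution with a function $G_c\ge0$, and
\[
|G_c|_{\frac{2N}{2N-1}}\le C,\qquad
\int G_c(x)e^{b\cdot x}\,dx\le\frac2\mu\quad
\text{for }|b|\le\beta:=\min\big\{mc_0,\sqrt{m\mu/2}\big\}.
\]
\end{lemma}

\begin{proof}
We have $G_c=\int_0^\infty p_t\,dt$, where $p_t$ is the kernel of $e^{-tA_c}$.
By \eqref{sub},
\[
p_t=e^{t(mc^2-\mu)}\frac{ct}{2\sqrt\pi}
\int_0^\infty\Gamma_s\,e^{-m^2c^2s-c^2t^2/4s}\frac{ds}{s^{3/2}}\ge0.
\]
Since $\int\Gamma_se^{b\cdot x}dx=e^{s|b|^2}$, a second use of \eqref{sub} gives
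\[
\int p_te^{b\cdot x}\,dx=e^{t(mc^2-\mu-c\sqrt{m^2c^2-|b|^2})}
\le e^{t(|b|^2/m-\mu)}\le e^{-\mu t/2}.
\]
In particular $|p_t|_1=e^{-\mu t}$. Also
$|p_t|_\infty\le\int e^{-t\kappa|\xi|}d\xi=Ct^{-N}$ by \eqref{symbol}. Hence
$|p_t|_{2N/(2N-1)}\le Ct^{-1/2}e^{-\mu t/2}$ by interpolation. Now integrate
in $t$.
\end{proof}

We also need a standard multiplier theorem \cite[Proposition 2.78]{BCD}: if
$\sigma$ is smooth and $\partial^\gamma\sigma=O((1+|\xi|)^{-1-|\gamma|})$ for
every $\gamma$, then $\sigma(D)$ maps the H\"older--Zygmund space
$B^s_{\infty,\infty}$ into $B^{s+1}_{\infty,\infty}$ for all $s\in\R$. For fixed
$c$ it applies to $\sigma=1/A_c$. Thus, for all $\alpha\in(0,1)$,
\begin{equation}\label{schauder}
A_c^{-1}L^\infty(\R^N)\subset C^{0,\alpha}(\R^N),\qquad
A_c^{-1}C^{0,\alpha}(\R^N)\subset C^{1,\alpha}(\R^N).
\end{equation}

\section{Action ground states and their properties}

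\subsection{Existence}

\begin{proposition}\label{exist}
Equation \eqref{P} has a nonnegative action ground state, and
$0<m_{c_0}\le m_c\le m_\infty$. For all $w\in\X\setminus\{0\}$,
\begin{equation}\label{LS}
K_c(w)\ge\frac12|w|_2^2\log\frac{4m_c}{|w|_2^2},
\end{equation}
with equality exactly for the positive multiples of action ground states.
\end{proposition}

\begin{proof}
Let $d_c=\inf\{K_c(v):v\in\X,\ |v|_2=1\}$. By the H\"older and Sobolev
inequalities,
\begin{equation}\label{GN}
\int v^2\log^+|v|\le N\int|v|^{2+1/N}\le C|v|_2^{1+1/N}Q_c(v)^{1/2}.
\end{equation}
So $K_c(v)\ge Q_c(v)-CQ_c(v)^{1/2}+\int v^2\log^-|v|$ when $|v|_2=1$. Hence $d_c$
is finite, and both $Q_c(v_n)$ and $\int v_n^2\log^-|v_n|$ are bounded along a
minimizing sequence. By \eqref{order} we may take $v_n=v_n^*$. Then
$v_n^2\le1/|B_R|$ outside $B_R$, so for $|B_R|>1$,
\[
\int_{|x|>R}v_n^2\le\frac2{\log|B_R|}\int v_n^2\log^-v_n.
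\]
The tails are therefore uniformly small. By Rellich's theorem a subsequence
converges to some $v\ge0$ in $L^2$, almost everywhere, and weakly in $H^{1/2}$.
By \eqref{GN} it converges in $L^{2+1/N}$, so
$\int v_n^2\log^+v_n\to\int v^2\log^+v$. Fatou's lemma for the $\log^-$ term and
lower semicontinuity of $Q_c$ show that $v\in\X$ and that $v$ attains $d_c$.

For $w\in\X\setminus\{0\}$ we have
\[
\Phi(w):=K_c(w)+|w|_2^2(\log|w|_2-d_c)
=|w|_2^2\big(K_c(w/|w|_2)-d_c\big)\ge0.
\]
Let $v$ be any minimizer and $u=e^{d_c}v$. Then $\Phi(u)=0$, so for
$\varphi\in C_c^\infty$,
\[
0=\frac d{dt}\Big|_{t=0}\Phi(u+t\varphi)=2Q_c(u,\varphi)-2\int f(u)\varphi.
\]
The differentiation is allowed because $s^2\log|s|$ is $C^1$, with derivative
$O(1+s^2)$. Thus $u$ solves \eqref{P}. On the other hand, by \eqref{nehari} and
$\Phi\ge0$, every nontrivial solution $w$ has $|w|_2\ge e^{d_c}$, with equality
only if $w/|w|_2$ is a minimizer. Hence $4m_c=e^{2d_c}$, and the action ground
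states are exactly the minimizers multiplied by $e^{d_c}$. The inequality
$\Phi\ge0$ is now \eqref{LS}, with the stated equality cases.

Finally, $d_c$ is nondecreasing in $c$. Also
$K_c(\g)\le\langle A_\infty\g-f(\g),\g\rangle=0$, so \eqref{LS} gives
$4m_c\le|\g|_2^2$.
\end{proof}

\subsection{Qualitative properties}

\begin{lemma}\label{sign}
A solution with $E_c(u)<2m_c$ does not change sign.
\end{lemma}

\begin{proof}
By \eqref{order} and Lemma \ref{test}, $Q_c(u^+)\le\int f(u)u^+$, that is,
$K_c(u^+)\le0$. If $u^+\ne0$, then \eqref{LS} gives $|u^+|_2^2\ge4m_c$. The same
applies to $-u$. So a sign-changing solution has
$E_c(u)=\frac14|u|_2^2\ge2m_c$.
\end{proof}

\begin{lemma}\label{regular}
Let $u$ be a solution with $|u|_2\le M$. Then \eqref{key} holds and
$|u|_\infty\le C_M$. Moreover, $u\in C^{1,\alpha}(\R^N)$ for all
$\alpha\in(0,1)$, $u$ vanishes at infinity, and \eqref{P} holds at every point.
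If $u\ge0$ and $u\not\equiv0$, then $u>0$.
\end{lemma}

\begin{proof}
By the Sobolev embedding, $k=|u|\log^+|u|\in L^2$. So $z=u-G_c*k$ belongs to
$H^{1/2}$, and $A_cz=f(u)-k$. Where $z>0$ we have $u>0$, and hence $f(u)\le k$.
By \eqref{order} and Lemma \ref{test}, $Q_c(z^+)\le0$. Thus $u\le G_c*k$. The
same argument for $-u$ proves \eqref{key}.

Since $(\log^+s)^{4N}\le Cs^2$, the $L^{4N}$ norm of $\log^+|u|$ is at most
$C_M$. Put $1/q_j=1/2-j/(4N)$ for $0\le j\le2N$. By \eqref{key} and the
inequalities of Young and H\"older,
\[
|u|_{q_{j+1}}\le|G_c|_{\frac{2N}{2N-1}}\,\big|\log^+|u|\big|_{4N}\,|u|_{q_j}
\le C_M|u|_{q_j},\qquad0\le j<2N.
\]
As $q_0=2$ and $q_{2N}=\infty$, we get $|u|_\infty\le C_M$.

Now $f(u)$ is bounded, and $u=A_c^{-1}f(u)$ as tempered distributions. The
function $f$ is locally H\"older continuous of every order less than $1$, so two
applications of \eqref{schauder} give $u\in C^{1,\alpha}(\R^N)$ for all
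$\alpha<1$. Being uniformly continuous and square integrable, $u$ vanishes at
infinity. By \eqref{pointwise}, both sides of \eqref{P} are continuous, so they
agree everywhere. If $u\ge0$ and $u(x)=0$, the equation at $x$ reads
$\int u(y)J_c(x-y)\,dy=0$, and so $u\equiv0$.
\end{proof}

\begin{remark}
In \cite{GW} the word classical refers to the extension
$U(\cdot,y)=e^{-yS}u$, where $S=\sqrt{-\Delta+m^2c^2}$. That sense follows as
well. Indeed, $U$ is smooth for $y>0$, and $U$, $\nabla_xU$, $\partial_yU$ arise
by applying the approximate identity $e^{-yS}$ to the bounded H\"older functions
$u$, $\nabla u$, $-Su$. So $U$ is $C^1$ up to $y=0$.
\end{remark}

We call a solution {\sl centered} if it is positive, radial about the origin and
strictly decreasing in $|x|$.

\begin{lemma}\label{symmetry}
Every positive solution is a translate of a centered one.
\end{lemma}

\begin{proof}
Translate $u$ so that it has a maximum at the origin, and fix a unit vector
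$\nu$. Let $\Pi_\lambda=\{x\cdot\nu>\lambda\}$, let $x^\lambda$ be the reflection
of $x$ in $\partial\Pi_\lambda$, and set $w_\lambda(x)=u(x)-u(x^\lambda)$. Put
$T(d)=\int_{y_1>d}J_c(y)\,dy$, so that $T>0$ and $T(d)\to\infty$ as
$d\downarrow0$.

Suppose that $w=w_\lambda$ attains its supremum over $\Pi_\lambda$ at a point
$x\in\Pi_\lambda$. Then $w(x)\ge0$, since $w=0$ on $\partial\Pi_\lambda$. By
\eqref{pointwise}, the antisymmetry of $w$, and the convexity of $f$ on
$(0,\infty)$,
\begin{multline*}
\int_{\Pi_\lambda}(w(x)-w(y))\big(J_c(x-y)-J_c(x-y^\lambda)\big)\,dy
+2T(x\cdot\nu-\lambda)\,w(x)\\
=P_c(D)w(x)\le(1+\log u(x))\,w(x).
\end{multline*}
The difference of kernels is strictly positive. This has two consequences.
\begin{enumerate}[\rm(a)]
\item If $w(x)=0$, then $w\equiv0$.
\item If $w(x)>0$, then $2T(x\cdot\nu-\lambda)\le1+\log u(x)$. As $u$ is bounded
and vanishes at infinity, it follows that $|x|\le R$ and
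$x\cdot\nu-\lambda\ge\delta$, with $R,\delta>0$ independent of $\lambda$.
\end{enumerate}

Let $\Lambda$ be the set of $\lambda$ with $\sup_{\Pi_\lambda}w_\lambda>0$. Such
a supremum is attained in $\Pi_\lambda$, so $\Lambda$ is bounded above by (b).
The set $\Lambda$ is open, and it is nonempty because $w_\lambda(0)\to u(0)$ as
$\lambda\to-\infty$. Let $\eta=\sup\Lambda$. Then $\eta\notin\Lambda$, so
$w_\eta\le0$ in $\Pi_\eta$. Take $\lambda_n\in\Lambda$ tending to $\eta$, with
maximum points $x_n$. By (b), a subsequence of $x_n$ converges to some
$x\in\Pi_\eta$, and $w_\eta(x)\ge0$. By (a), $w_\eta\equiv0$.

For $\lambda>\eta$ we have $w_\lambda\le0$ in $\Pi_\lambda$. Also
$w_\lambda\not\equiv0$, since two parallel planes of symmetry would make $u$
periodic. So $w_\lambda<0$ in $\Pi_\lambda$ by (a). Thus $u$ is symmetric about
$\partial\Pi_\eta$ and strictly decreasing in the direction $\nu$ on
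$\overline{\Pi_\eta}$. The maximum at the origin forces $\eta=0$. Since $\nu$
was arbitrary, $u$ is centered.
\end{proof}

\begin{lemma}\label{decay}
A centered solution with $|u|_2\le M$ satisfies $u(x)\le C_Me^{-\beta|x|}$ and
belongs to $H^1$.
\end{lemma}

\begin{proof}
Choose $R$ with $|B_R|=M^2$. By monotonicity $u\le1$ outside $B_R$. So
$u\log^+u$ vanishes there, and it is at most $C_M$ in $B_R$. For $x\ne0$ take
$b=\beta x/|x|$. By \eqref{key} and Lemma \ref{green},
\[
e^{\beta|x|}u(x)\le C_M\int_{B_R}G_c(x-y)e^{b\cdot(x-y)}e^{b\cdot y}\,dy
\le\frac2\mu C_Me^{\beta R}.
\]
Hence $f(u)\in L^2$, and $u=A_c^{-1}f(u)\in H^1$ by \eqref{symbol}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
The ground state of Proposition \ref{exist} is positive by Lemma \ref{regular}.
Theorem \ref{T2} is the combination of Lemmas \ref{sign}, \ref{regular},
\ref{symmetry} and \ref{decay}.
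\end{proof}

\section{Nonrelativistic limit, uniqueness and nondegeneracy}

We start with the identity that singles out the Gausson.

\begin{lemma}\label{gausson}
Let $v\in H^2\cap L^\infty$ be a nonzero, nonnegative, radially nonincreasing
solution of \eqref{Pinf}. Then $v=\g$.
\end{lemma}

\begin{proof}
By interior regularity for the Laplacian, $v$ is $C^2$, and it is smooth on
$\{v>0\}=B_R$, where $0<R\le\infty$. Write $v=v(r)$. On $(0,R)$ the function
$p=v'/v$ satisfies
\begin{equation}\label{riccati}
p'+p^2+\frac{N-1}rp+2m(\log v-\mu)=0.
\end{equation}
Differentiating, we find that $h=p+mr$ solves
\[
h''+\Big(2p+\frac{N-1}r\Big)h'=\frac{N-1}{r^2}h,\qquad h(0)=0.
\]
In other words,
\[
W:=r^{N-1}v^2h'=r^{N-1}\big(vv''-(v')^2+mv^2\big)
\quad\text{satisfies}\quad W'=(N-1)r^{N-3}v^2h.
\]
Hence $(hW)'=h'W+hW'\ge0$, and so $hW\ge0$. This gives $WW'\ge0$, so $|W|$ is
nondecreasing on $(0,R)$. If $R<\infty$, then $v(R)=v'(R)=0$ and $W(r)\to0$ as
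$r\uparrow R$. If $R=\infty$, then $W\in L^1(0,\infty)$ because $v\in H^2$. In
both cases $W\equiv0$. Thus $h\equiv0$ and $v=v(0)e^{-mr^2/2}$ on $[0,R)$.
Continuity forces $R=\infty$, and \eqref{riccati} gives $\log v(0)=\mu+N/2$.
\end{proof}

\begin{proposition}\label{limit}
Let $c_n\to\infty$, and let $u_n$ be centered solutions of \eqref{P} with
$c=c_n$, bounded in $L^2$. Then $u_n\to\g$ in $H^1$.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. By
Lemma \ref{decay}, $u_n\le C_Me^{-\beta|x|}$. By Helly's selection theorem we may
assume that $u_n\to v$ pointwise, with $v\ge0$ bounded and radially
nonincreasing. Dominated convergence gives $u_n\to v$ and $f(u_n)\to f(v)$ in
$L^2$. The multipliers $(1+|\xi|^2)^{1/2}/A_{c_n}(\xi)$ are bounded by $1/\kappa$
and converge pointwise. Therefore
\[
u_n=A_{c_n}^{-1}f(u_n)\to A_\infty^{-1}f(v)\quad\text{in }H^1.
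\]
So $v=A_\infty^{-1}f(v)$ lies in $H^2$ and solves \eqref{Pinf}. It is nonzero
because $|u_n|_2^2\ge4m_{c_n}\ge4m_{c_0}$. By Lemma \ref{gausson}, $v=\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $|u_c|_2^2=4m_c\le4m_\infty$. So Proposition \ref{limit} gives
$u_c\to\g$ in $H^1$, and then $m_c\to m_\infty$.
\end{proof}

Uniqueness and nondegeneracy both follow from the next lemma. Put
$Z=\spn\{x_1\g,\dots,x_N\g\}$.

\begin{lemma}\label{linear}
Let $c_n\to\infty$, let $u_n$ and $v_n$ be two sequences as in
Proposition \ref{limit}, and set
\[
a_n=1+\int_0^1\log\big(tu_n+(1-t)v_n\big)\,dt.
\]
If $z_n\in H^{1/2}$, $|z_n|_2=1$ and $A_{c_n}z_n=a_nz_n$, then a subsequence of
$z_n$ converges in $L^2$ to an element of $Z$.
\end{lemma}

\begin{proof}
Lemma \ref{decay} gives $a_n\le C_M-\beta|x|$. By Lemma \ref{test} and
\eqref{symbol},
\[
\kappa\|z_n\|_{H^{1/2}}^2+\beta\int|x|z_n^2\le C_M.
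\]
By Rellich's theorem, $z_n\to z$ in $L^2$ along a subsequence. We may also
assume that $u_n,v_n\to\g$ almost everywhere. Being radially decreasing, $u_n$
and $v_n$ are then bounded away from zero on each ball, uniformly in $n$. Hence,
for $\varphi\in C_c^\infty$, dominated convergence gives
$a_n\varphi\to(1+\log\g)\varphi$ and $A_{c_n}\varphi\to A_\infty\varphi$ in
$L^2$. In the limit,
\[
\langle z,(L-1)\varphi\rangle=0,\qquad
L:=A_\infty-\log\g=-\frac1{2m}\Delta+\frac m2|x|^2-\frac N2.
\]
By density this holds for all Schwartz functions $\varphi$. The operator $L$ is
the harmonic oscillator. Its Hermite eigenfunctions form an orthonormal basis of
$L^2$, with eigenvalues $0,1,2,\dots$, and those with eigenvalue $1$ span $Z$.
Since $z$ is orthogonal to all the others, $z\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Existence is Theorem \ref{T1}. If uniqueness fails along a sequence
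$c_n\to\infty$, then Theorem \ref{T2} provides centered solutions $u_n\ne v_n$
with $|u_n|_2^2,|v_n|_2^2<8m_\infty$. The function
$z_n=(u_n-v_n)/|u_n-v_n|_2$ solves $A_{c_n}z_n=a_nz_n$. By Lemma \ref{linear},
$Z$ contains an even function of norm one. But all elements of $Z$ are odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
We may assume that $u$ is centered. Each $z$ in the kernel solves
\begin{equation}\label{lin}
A_cz=(1+\log u)z.
\end{equation}
Suppose that the kernel contains $N+1$ functions orthonormal in $L^2$, along some
sequence $c_n\to\infty$. Lemma \ref{linear} with $v_n=u_n$ then yields $N+1$
orthonormal elements of $Z$, which is impossible. So for large $c$ the kernel has
dimension at most $N$.

The derivatives $\partial_ju$ are linearly independent, since a nonzero $L^2$
function is not constant in any direction. It remains to show that they lie in
the kernel. Let $z_t=(u(\cdot+te_j)-u)/t$. Subtract the equations for
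$u(\cdot+te_j)$ and $u$, and test with $z_t$. Since $f'\le1+|u|_\infty$ on the
range of $u$,
\[
Q_c(z_t)\le(1+|u|_\infty)|z_t|_2^2\le(1+|u|_\infty)|\partial_ju|_2^2.
\]
Letting $t\to0$ gives $\partial_ju\in H^{1/2}$. As $u$ is positive and $C^1$, we
may differentiate \eqref{P} in distributions, and $z=\partial_ju$ solves
\eqref{lin}. Since $\log u$ is bounded above, Lemma \ref{test} with $\varphi=z$
gives $z\in\Sigma_u$. For $\psi\in\Sigma_u$ the product $(1+\log u)z\psi$ is then
integrable, and the same lemma gives $\ell_u(z,\psi)=0$.
\end{proof}

\section{Energy ground states}

\begin{proof}[Proof of Theorem \ref{T6}]
If $w\in\X$ and $|w|_2^2=\rho$, then \eqref{LS} gives
\[
\mathcal H_c(w)=\frac12K_c(w)+\frac\rho4-\frac{\mu\rho}2
\ge\frac\rho4-\frac\rho2\lambda_{c,\rho}.
\]
Equality holds exactly when $w=\alpha_{c,\rho}u$ for an action ground state $u$.
Together with $f(\alpha u)=\alpha f(u)+\alpha u\log\alpha$, this proves (i).
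Parts (ii) and (iii) follow from (i) and Theorems \ref{T3} and \ref{T4}, on
inserting the value of $m_\infty$.

For (iv), write $w=\alpha_{c,\rho}u$. Since
$\lambda_{c,\rho}-\log w=\mu-\log u$, we have $\Sigma_w=\Sigma_u$ and
$\ell_w=\ell_u$. Moreover $u\in\Sigma_u$, and Lemma \ref{test} gives
$\ell_u(u,\psi)=-\langle u,\psi\rangle$ for all $\psi\in\Sigma_u$. So the
splitting $\Sigma_u=\R u\oplus\{\psi\in\Sigma_u:\langle u,\psi\rangle=0\}$ is
orthogonal for $\ell_u$, and $\ell_u(u,u)\ne0$. The kernel on the second summand
therefore equals the kernel on $\Sigma_u$, and Theorem \ref{T5} applies.
\end{proof}

\end{document}
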